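\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\la}{\lambda}
\newcommand{\ff}{\mathbf f}
\newcommand{\fA}{{}_{\A}\mathbf f}
\newcommand{\fR}{{}_{R}\mathbf f}
\newcommand{\fC}{{}_{\C}\mathbf f}
\newcommand{\fp}{{}'\mathbf f}
\newcommand{\kf}{\mathfrak f}
\newcommand{\Ud}{\dot{\mathbf U}}
\newcommand{\UA}{{}_{\A}\dot{\mathbf U}}
\newcommand{\UR}{{}_{R}\dot{\mathbf U}}
\newcommand{\UC}{{}_{\C}\dot{\mathbf U}}
\newcommand{\Ut}{\widetilde{\mathbf U}}
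\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\tFr}{\widetilde{\mathrm{Fr}}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\rr}{\mathbf r}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\bbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title[The Frobenius-Lusztig theorems]{A short proof of the Frobenius-Lusztig theorems for quantum covering groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chung, Sale and Wang constructed the Frobenius-Lusztig homomorphism and its splitting for quantum covering groups at roots of 1, and proved a Lusztig-Steinberg tensor product theorem. We give a short proof of these results. The homomorphism comes from a rank one identity and the Gabber-Kac theorem, the splitting comes from an average of higher Serre relations, and the tensor product theorem is deduced from the two. Both maps are shown to exist for every bar-consistent super Cartan datum and every root of 1.
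\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
Lusztig \cite{Lu90}, \cite[Chapter 35]{Lu94} discovered that a quantum group at a root of 1 maps onto an algebra that is essentially a classical enveloping algebra. The quantum covering groups of Clark, Hill and Wang \cite{CHW1} carry a second parameter $\pi$ with $\pi^2=1$, and so treat quantum groups and anisotropic quantum supergroups together. Chung, Sale and Wang \cite{CSW} extended Lusztig's theory to this setting.

Let $\fR$ and $\UR$ be the half and the modified quantum covering group at a root of 1, and let $\fR^\diamond$ and $\UR^\diamond$ be their quasi-classical counterparts. The main results of \cite{CSW}, its Theorems 4.1, 4.5, 4.7 and 4.8, provide
\[
\Fr':\fR^\diamond\to\fR,\qquad
\fR^\diamond\otimes\kf\cong\fR,\qquad
\Fr:\fR\to\fR^\diamond,\qquad
\Fr:\UR\to\UR^\diamond,
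\]
where $\kf$ is half of the small quantum covering group. They are proved under Lusztig's two hypotheses: the inequalities \eqref{eq:ineq} below hold, and the Cartan datum has no odd cycles.

\subsection{}
The proof in \cite{CSW} follows Lusztig's, and is a chain. A presentation of $\fR^\diamond$ is obtained from twistors and character formulas. Then $\Fr'$ is constructed by a computation with higher Serre relations. It is used to analyze certain simple modules, which yield the tensor product theorem. Finally $\Fr$ is defined through the tensor decomposition and checked to be multiplicative.

The goal of this paper is to give a simpler proof of all four theorems. The main point is that $\Fr$ can be constructed directly. On a highest weight vector, a product of divided powers of total degree zero acts by a scalar, and this scalar is determined by the commutation formulas between $E_i^{(N)}$ and $F_j^{(M)}$ alone. The formulas defining $\Fr$ respect these commutation formulas, by a rank one identity. In the quasi-classical algebra the scalars detect every nonzero element, by classical Kac-Moody theory. So $\Fr$ respects every relation of $\fR$, and we never need to know what these relations are.

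The splitting $\Fr'$ is obtained independently: the relation it requires is the average of $\ell_i$ higher Serre relations. With both maps available, injectivity in the tensor product theorem is a triangularity statement. No simple modules at roots of 1 are analyzed, and there is no distinction between odd and even orders.

Neither of Lusztig's hypotheses is needed for $\Fr$ or $\Fr'$. The tensor product theorem needs only \eqref{eq:ineq}, and fails without it. No result of \cite{CSW} or of \cite[Chapters 33--35]{Lu94} is assumed. What we quote is listed in \S\ref{subsec:facts} and \S\ref{subsec:KM}; it concerns the generic quantum covering group and ordinary Kac-Moody algebras.

\subsection{}
The closest precedent for our construction of $\Fr$ is the work of Fiebig \cite{Fi23}. He describes the simple highest weight modules of quantum groups and algebraic groups by the commutation formulas alone, and derives their Frobenius pull-back from the $q$-Lucas theorem. We use this principle to construct the algebra homomorphism itself. The change of signs in Proposition~\ref{prop:quasi} is an elementary relative of the twists in \cite[33.2]{Lu94} and \cite{CFLW}. The higher Serre relations are due to Lusztig \cite[Chapter 7]{Lu94}, and to \cite{CHW1} in the covering case; we reprove the form we need with $q$-exponentials. The sign in Theorem~\ref{th:FrU} was found in \cite{CSW}, and the triangularity argument is a standard one for Hopf algebras with a projection.

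Other constructions of $\Fr$ are known in special cases. McGerty \cite{McG10} used Hall algebras, for $\pi=1$ and $\ell$ prime to all $i\cdot i/2$; he needs neither of Lusztig's hypotheses in that case. For finite root systems, constructions based on Nichols algebras and PBW bases were given by Lentner \cite{Le16} and, for quantum supergroups, by Angiono and Vay \cite{AV26} and by Finkelberg, Travkin, Wan and Yang \cite{FTWY}.

\subsection{}
The paper is organized as follows. Section~\ref{sec:binom} contains the one identity for $(q,\pi)$-binomials at roots of 1 that we use. In Section~\ref{sec:QCG} we fix notation and describe the quasi-classical algebra. In Section~\ref{sec:Frob} we construct $\Fr$ on $\fR$ and on $\UR$ (Theorems~\ref{th:Fr} and~\ref{th:FrU}). In Section~\ref{sec:tensor} we construct $\Fr'$ (Theorem~\ref{th:split}) and prove the tensor product theorem (Theorem~\ref{th:tensor}).

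\section{The $(q,\pi)$-binomials at roots of $1$}\label{sec:binom}

In this section we record a special case of the $q$-Lucas theorem.

\subsection{}
Let $\A^\pi=\Z[q^{\pm1},\pi]/(\pi^2-1)$ and $\Q(q)^\pi=\Q(q)[\pi]/(\pi^2-1)$. For $n\in\Z$ and $t\in\N=\{0,1,2,\dots\}$, put
\[
[n]_{q,\pi}=\frac{(\pi q)^n-q^{-n}}{\pi q-q^{-1}},\qquad
\bbinom nt_{q,\pi}=\prod_{s=1}^t\frac{[n-t+s]_{q,\pi}}{[s]_{q,\pi}},\qquad
\binom nt_z=\prod_{s=1}^t\frac{1-z^{n-t+s}}{1-z^s}.
\]
The last expression is a Laurent polynomial in $z$ over $\Z$. Since $[n]_{q,\pi}=q^{1-n}\binom n1_{\pi q^2}$, we have
\begin{equation}\label{eq:gauss}
\bbinom nt_{q,\pi}=q^{-t(n-t)}\binom nt_{\pi q^2}\in\A^\pi .
\end{equation}

\begin{lem}\label{lem:lucas}
Specialize $\pi=\pm1$ and $q\in\C^\times$ so that $\zeta=\pi q^2$ has finite order $l$. Let $l\mid n$. If $l\nmid t$, then $\binom nt_\zeta=\bbinom nt_{q,\pi}=0$. If $l\mid t$, then
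\[
\binom nt_\zeta=\binom{n/l}{t/l},\qquad
\bbinom nt_{q,\pi}=\bbinom{n/l}{t/l}_{q^{l^2},\,\pi^{l^2}} .
\]
\end{lem}

\begin{proof}
If $l\nmid t$, write $\binom nt_z=\frac{1-z^n}{1-z^t}\prod_{s=1}^{t-1}\frac{1-z^{n-s}}{1-z^s}$. The first factor vanishes at $z=\zeta$. The others are regular there, since $l\mid s$ implies $l\mid n-s$.

If $l\mid t$, let $z\to\zeta$ in the definition of $\binom nt_z$. The $s$-th factor tends to $(n-t+s)/s$ if $l\mid s$, and to $1$ otherwise. This gives the first equality. By \eqref{eq:gauss} and $\zeta^{l^2}=1$, both sides of the second equal $q^{-t(n-t)}\binom{n/l}{t/l}$.
\end{proof}

\section{Quantum covering groups at roots of 1}\label{sec:QCG}

In this section we set up notation, state the facts that we quote, and compare the quasi-classical algebra with a classical enveloping algebra.

\subsection{}
Let $(I,\cdot)$ be a bar-consistent super Cartan datum. Thus $I$ is a finite set, $\cdot$ is a symmetric bilinear form on $\Z[I]$, and
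\[
d_i=\frac{i\cdot i}2\in\Z_{>0},\qquad a_{ij}=\frac{i\cdot j}{d_i}\in-\N\quad(i\ne j),\qquad a_{ii}=2.
\]
The parity $p(i)\in\{0,1\}$ is congruent to $d_i$ modulo $2$, and $a_{ij}$ is even whenever $p(i)=1$. We allow all $i$ to be even. A root datum consists of dual lattices $Y,X$ and elements $i\in Y$, $i'\in X$ with $\ang{i,j'}=a_{ij}$. Put
\[
q_i=q^{d_i},\qquad \pi_i=\pi^{d_i}=\pi^{p(i)},\qquad \zeta_i=\pi_iq_i^2,\qquad
\chi_{ij}=\pi^{p(i)p(j)}q^{i\cdot j}.
\]
A subscript $i$ on a bracket stands for $(q_i,\pi_i)$.

Fix $\ell\ge1$, and let $\ell_i$ be the least positive integer with $\ell\mid\ell_id_i$. Since $\ell$ divides $\ell_jd_ja_{ji}=\ell_ja_{ij}d_i$, we have $\ell_i\mid\ell_ja_{ij}$. Hence $i\diamond j=\ell_i\ell_j\,(i\cdot j)$ is a bar-consistent super Cartan datum, with
\[
a_{ij}^\diamond=a_{ij}\ell_j/\ell_i,\quad p^\diamond(i)\equiv\ell_ip(i),\quad
q_i^\diamond=q_i^{\ell_i^2},\quad\pi_i^\diamond=\pi_i^{\ell_i^2},\quad
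\chi_{ij}^\diamond=\chi_{ij}^{\ell_i\ell_j}.
\]
(If $p^\diamond(i)=1$, then $\ell_i$ is odd and $a_{ij}$ is even, so $a_{ij}^\diamond$ is even.) Its root datum is given by
\[
X^\diamond=\{\la\in X\mid\ang{i,\la}\in\ell_i\Z\text{ for all }i\},\qquad
i'^\diamond=\ell_ii',\qquad\ang{i^\diamond,\la}=\ang{i,\la}/\ell_i,
\]
with $Y^\diamond$ dual to $X^\diamond$. A superscript $\diamond$ always refers to these data.

\subsection{}\label{subsec:facts}
The algebra $\ff$ is the $\N[I]$-graded $\Q(q)^\pi$-superalgebra with generators $\theta_i$, of degree $i$ and parity $p(i)$, and the Serre relations
\begin{equation}\label{eq:serre0}
\sum_{r+s=1-a_{ij}}(-1)^s\pi_i^{sp(j)+\binom s2}\theta_i^{(r)}\theta_j\theta_i^{(s)}=0\qquad(i\ne j),
\end{equation}
where $\theta_i^{(n)}=\theta_i^n/([1]_i\cdots[n]_i)$. It is convenient to set $\theta_i^{[n]}=q_i^{-\binom n2}\theta_i^{(n)}$. Then
\begin{equation}\label{eq:prod}
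\theta_i^{(a)}\theta_i^{(b)}=\bbinom{a+b}b_i\theta_i^{(a+b)},\qquad
\theta_i^{[a]}\theta_i^{[b]}=\binom{a+b}b_{\zeta_i}\theta_i^{[a+b]}.
\end{equation}
We have $\binom s2-\binom r2+sa_{ij}=-\binom{r+s}2$ when $r+s=1-a_{ij}$. So, up to a power of $q_i$, the relation \eqref{eq:serre0} reads
\begin{equation}\label{eq:serre}
\sum_{r+s=1-a_{ij}}(-\chi_{ij})^s\zeta_i^{\binom s2}\theta_i^{[r]}\theta_j\theta_i^{[s]}=0.
\end{equation}

The modified algebra $\Ud$ is generated by orthogonal idempotents $1_\la$ $(\la\in X)$ and elements $E_i1_\la=1_{\la+i'}E_i$ and $F_i1_\la=1_{\la-i'}F_i$. Its relations are \eqref{eq:serre0} for the $E_i$ and for the $F_i$, together with
\begin{equation}\label{eq:EF}
(E_iF_j-\pi^{p(i)p(j)}F_jE_i)1_\la=\delta_{ij}[\ang{i,\la}]_i1_\la .
\end{equation}
We write $x^+$ and $x^-$ for the result of substituting $E_i$ and $F_i$ for $\theta_i$ in $x$. Let $\fA$ be the $\A^\pi$-subalgebra generated by the $\theta_i^{(n)}$, and let $\UA$ be the one generated by the $E_i^{(n)}1_\la$ and $F_i^{(n)}1_\la$. For a commutative $\A^\pi$-algebra $R$, let $\fR$ and $\UR$ be their base changes to $R$. We quote four standard facts.

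\begin{enumerate}
\item[(F1)] The $\A^\pi$-module $\fA$ is free, with a homogeneous basis \cite{CHW2} (see also \cite[\S2]{Cl14}).

\item[(F2)] For $M,N\in\N$ and $i\ne j$, we have \cite[\S3]{Cl14}
\begin{align}
E_i^{(N)}F_j^{(M)}1_\la&=\pi^{MNp(i)p(j)}F_j^{(M)}E_i^{(N)}1_\la,\label{eq:comm1}\\
E_i^{(N)}F_i^{(M)}1_\la&=\sum_{t=0}^{\min(M,N)}\pi_i^{MN-\binom{t+1}2}\bbinom{N-M+\ang{i,\la}}t_iF_i^{(M-t)}E_i^{(N-t)}1_\la.\label{eq:comm2}
\end{align}

\item[(F3)] The map $\bigoplus_{\la\in X}\fR\otimes_R\fR\to\UR$ that sends $x\otimes y$ in the summand $\la$ to $x^-y^+1_\la$ is bijective \cite[\S3]{Cl14}.

\item[(F4)] There is an algebra homomorphism $\rr:\fR\to\fR\otimes_R\fR$ with $\rr(\theta_i^{(n)})=\sum_{a+b=n}q_i^{ab}\theta_i^{(a)}\otimes\theta_i^{(b)}$ \cite[\S1]{CHW1}. Here $(x_1\otimes x_2)(y_1\otimes y_2)=\pi^{p(x_2)p(y_1)}q^{|x_2|\cdot|y_1|}x_1y_1\otimes x_2y_2$, and $|x|$ is the degree of $x$.
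\end{enumerate}
The references assume a regular root datum. This is harmless, since by the presentation $\Ud1_\la$ depends only on the integers $\ang{i,\la}$.

The Verma module $M(\la)$ is the quotient of $\UR1_\la$ by $\sum_{i,\,n>0}\UR E_i^{(n)}1_\la$. By (F3), the image $\eta_\la$ of $1_\la$ spans a free $R$-submodule of rank one.

\subsection{}\label{subsec:KM}
Let $\fp$ be the free $\C$-algebra on the $\theta_i$. Let $\cS_\chi$ be its ideal generated by
\begin{equation}\label{eq:qcserre}
\sum_{r+s=1-a_{ij}}(-\chi_{ij})^s\,\frac{\theta_i^r}{r!}\,\theta_j\,\frac{\theta_i^s}{s!}\qquad(i\ne j),
\end{equation}
for given complex values of $q$ and $\pi$. Let $\cS_1$ be the ideal obtained by replacing every $\chi_{ij}$ by $1$. Let $\mathfrak g$ be the Kac-Moody algebra of the symmetrizable matrix $(a_{ij})$. We quote one classical fact.

\begin{enumerate}
\item[(F5)] We have $U(\mathfrak n^-)=\fp/\cS_1$, by the Gabber-Kac theorem \cite[Theorem 9.11]{Kac}. Let $v$ be a highest weight vector of the simple $\mathfrak g$-module whose highest weight takes the values $\la_i\in\N$ on the simple coroots. Then the annihilator of $v$ in $U(\mathfrak n^-)$ is the left ideal generated by the $\theta_i^{\la_i+1}$ \cite[Corollary 10.4]{Kac}.
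\end{enumerate}

A specialization $\A^\pi\to\C$ is called \emph{quasi-classical} if $\zeta_i=1$ for all $i$. In this case $[n]_i=q_i^{1-n}n$ for all $n\in\Z$. Hence $\theta_i^{[n]}=\theta_i^n/n!$, and $\fp\to\fC$ is surjective.

\begin{prop}\label{prop:quasi}
Consider a quasi-classical specialization. Let $y\in\fp$ have degree $\nu=\sum\nu_ii$, and let $\la\in X$ satisfy $\ang{i,\la}\ge\nu_i$ for all $i$. The following are equivalent:
\begin{enumerate}
\item[(a)] $y\in\cS_\chi$;
\item[(b)] the image of $y$ in $\fC$ is zero;
\item[(c)] $E_{i_1}\cdots E_{i_n}y^-\eta_\la=0$ whenever $i_1+\dots+i_n=\nu$.
\end{enumerate}
In particular, $\fC=\fp/\cS_\chi$.
\end{prop}

\begin{proof}
By \eqref{eq:serre}, (a) implies (b), and clearly (b) implies (c). We show that (c) implies (a). Note that $\chi_{ij}=\chi_{ji}$, that $\chi_{ii}=\zeta_i=1$, and that $\chi_{ij}^2=q_i^{2a_{ij}}=\pi_i^{a_{ij}}=1$.

For a word $w=\theta_{j_1}\cdots\theta_{j_m}$, let $w_s$ be $w$ with its $s$-th letter deleted. Define linear operators on $\fp$ by
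\[
D_i^\chi(w)=\sum_{s:\,j_s=i}\Big(\prod_{t>s}\chi_{ij_t}\Big)\Big(\ang{i,\la}-\sum_{t>s}a_{ij_t}\Big)w_s .
\]
From \eqref{eq:EF} and $[n]_i=q_i^{1-n}n$ we get
\[
E_iw^-\eta_\la=\pi_i^{p(w)-p(i)}q_i^{1-\ang{i,\la}}\,(D_i^\chi w)^-\eta_\la .
\]
So (c) says that $D^\chi_{i_1}\cdots D^\chi_{i_n}y=0$ whenever $i_1+\dots+i_n=\nu$. Define $D_i^1$ by replacing every $\chi_{ij}$ by $1$. In the same way, $e_iwv=(D_i^1w)v$, where $e_i$ is the Chevalley generator of $\mathfrak g$ and $v$ is as in (F5) with $\la_i=\ang{i,\la}$.

Choose a total order on $I$, and define a linear involution $\Psi$ of $\fp$ by
\[
\Psi(w)=\sigma(w)w,\qquad\sigma(w)=\prod_{s<t,\ j_s>j_t}\chi_{j_sj_t}.
\]
For homogeneous $x,x'$ we have $\Psi(xx')=\pm\Psi(x)\Psi(x')$, with a sign depending only on the degrees. Also $\sigma(\theta_i^r\theta_j\theta_i^s)$ equals $\chi_{ij}^s$ if $i<j$, and $\chi_{ij}^{r+s}\chi_{ij}^s$ if $i>j$. Hence $\Psi(\cS_\chi)=\cS_1$. Next, if $j_s=i$, then
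\[
\sigma(w)\sigma(w_s)\prod_{t>s}\chi_{ij_t}
=\prod_{t<s,\ j_t>i}\chi_{ij_t}\prod_{t>s,\ j_t<i}\chi_{ij_t}\prod_{t>s}\chi_{ij_t}
=\prod_{t:\,j_t>i}\chi_{ij_t},
\]
which depends only on $i$ and $|w|$. Hence $\Psi D_i^\chi=\pm D_i^1\Psi$ on each graded piece.

Thus (c) gives $e_{i_1}\cdots e_{i_n}\Psi(y)v=0$ whenever $i_1+\dots+i_n=\nu$. As the $\mathfrak g$-module is simple, $\Psi(y)v=0$. Since $\la_i\ge\nu_i$, (F5) gives $\Psi(y)\in\cS_1$, that is, $y\in\cS_\chi$.

For the last assertion, note that $\fC$ does not depend on the root datum. We may choose one in which $I$ is linearly independent in $Y$, and then a suitable $\la$ exists for every $\nu$.
\end{proof}

\section{The Frobenius-Lusztig homomorphism}\label{sec:Frob}

In this section we construct $\Fr$ on the half and on the modified quantum covering group.

\subsection{}
Let $\Phi_\ell$ be the $\ell$-th cyclotomic polynomial. From now on $R$ is any commutative algebra over
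\[
\cO=\A^\pi/\big(\Phi_\ell(\pi q^2)\big).
\]
This includes the rings denoted by $R^\pi$ in \cite{CSW}. There $q$ is sent to $\sqrt\pi\,\varepsilon$, where $\varepsilon^2$ is a root of $\Phi_\ell$, so that $\pi q^2$ is sent to $\varepsilon^2$.

\begin{thm}\label{th:Fr}
There is a unique $R$-superalgebra homomorphism $\Fr:\fR\to\fR^\diamond$ that sends $\theta_i^{(n)}$ to $\theta_i^{(n/\ell_i)}$ if $\ell_i\mid n$, and to $0$ otherwise.
\end{thm}

\begin{thm}\label{th:FrU}
Put $\kappa_i=\pi_i^{\binom{\ell_i}2}$. There is a unique $R$-superalgebra homomorphism $\Fr:\UR\to\UR^\diamond$ such that, for $n\in\N$ and $\la\in X$,
\begin{equation}\label{eq:FrU}
\Fr(E_i^{(n)}1_\la)=\kappa_i^{n/\ell_i}E_i^{(n/\ell_i)}1_\la,\qquad
\Fr(F_i^{(n)}1_\la)=F_i^{(n/\ell_i)}1_\la
\end{equation}
if $\ell_i\mid n$ and $\la\in X^\diamond$, while both images are $0$ otherwise.
\end{thm}

\subsection{}\label{subsec:red}
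Both theorems prescribe the images of generators and respect their parities, so only existence needs a proof. By base change we may take $R=\cO$. We must show that every relation among the generators is sent to zero.

The targets are free $\cO$-modules, by (F1) and (F3). The ring $\cO$ is free over $\Z$, and $\Q\otimes\cO$ is a product of number fields, because $\Phi_\ell(\pm q^2)$ has no repeated roots. So an element of a free $\cO$-module is zero if it becomes zero under every base change $\cO\to\C$.

We may therefore assume that $R=\C$. Then $\pi=\pm1$, and $\zeta_i=(\pi q^2)^{d_i}$ has order $\ell_i$. In particular $\zeta_i^\diamond=\zeta_i^{\ell_i^2}=1$, so Proposition~\ref{prop:quasi} applies to $\fC^\diamond$.

\subsection{}
We introduce an algebra in which only the commutation formulas hold. Take the quiver with vertex set $X$ and, for $n\ge1$, arrows $E_i^{(n)}1_\la:\la\to\la+ni'$ and $F_i^{(n)}1_\la:\la\to\la-ni'$. Let $\Ut$ be its path algebra over $\C$ modulo \eqref{eq:comm1} and \eqref{eq:comm2}, where $E_i^{(0)}=F_i^{(0)}=1$. It is $\Z[I]$-graded, and by (F2) there is a surjection $\pr:\Ut\to\UC$.

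Let $\cW$ be the free $\C$-algebra on the symbols $\theta_i^{(n)}$, $n\ge1$. For $x\in\cW$, the elements $x^\pm1_\la$ make sense in $\Ut$. The relations let us move each $E$ to the right of each $F$. Hence
\begin{equation}\label{eq:span}
\Ut\text{ is spanned by the }x^-y^+1_\la,\text{ with $x,y$ monomials in $\cW$ and }\la\in X.
\end{equation}

\begin{lem}\label{lem:rank1}
The formulas of Theorem~\ref{th:FrU} define a homomorphism $\tFr:\Ut\to\UC^\diamond$.
\end{lem}

\begin{proof}
Since $\ell_ii'\in X^\diamond$, the formulas define a homomorphism on the path algebra. We check the two relations. If $\la\notin X^\diamond$, all terms go to zero, so let $\la\in X^\diamond$.

Both sides of \eqref{eq:comm1} go to zero unless $N=\ell_in$ and $M=\ell_jm$. In that case $MNp(i)p(j)\equiv mn\,p^\diamond(i)p^\diamond(j)$ modulo $2$, and we obtain $\kappa_i^n$ times the relation \eqref{eq:comm1} of $\UC^\diamond$.

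In \eqref{eq:comm2}, the $t$-th term goes to zero unless $\ell_i$ divides $M-t$ and $N-t$. If it divides both, then it divides $N-M+\ang{i,\la}$, and by Lemma~\ref{lem:lucas} the coefficient vanishes unless $\ell_i\mid t$. So both sides go to zero unless $N=\ell_in$ and $M=\ell_im$, and then only the terms with $t=\ell_is$ remain. Lemma~\ref{lem:lucas} and the identity $\binom{\ell_is+1}2=\ell_i^2\binom{s+1}2-s\binom{\ell_i}2$ give
\[
\pi_i^{MN-\binom{t+1}2}\bbinom{N-M+\ang{i,\la}}t_i
=\kappa_i^s\,(\pi_i^\diamond)^{mn-\binom{s+1}2}\bbinom{n-m+\ang{i^\diamond,\la}}s_i^\diamond .
\]
The image of $E_i^{(N-t)}$ contributes a factor $\kappa_i^{n-s}$. So we obtain $\kappa_i^n$ times the relation \eqref{eq:comm2} of $\UC^\diamond$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:Fr}}
Let $\phi:\cW\to\fC^\diamond$ be the homomorphism given by the formulas of the theorem. Let $x\in\cW$ be homogeneous, with image zero in $\fC$. We must show that $\phi(x)=0$.

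This is clear unless $|x|=\sum\ell_i\nu_ii$ with $\nu_i\in\N$. In that case $\phi(x)$ has degree $\nu=\sum\nu_ii$. Choose a root datum in which $I$ is linearly independent in $Y$, and choose $\la\in X^\diamond$ with $\ang{i^\diamond,\la}\ge\nu_i$ for all $i$.

Let $i_1+\dots+i_n=\nu$. The element $E_{i_1}^{(\ell_{i_1})}\cdots E_{i_n}^{(\ell_{i_n})}x^-1_\la$ of $\Ut$ has degree zero. By \eqref{eq:span} there is $c\in\C$ such that
\begin{equation}\label{eq:key}
E_{i_1}^{(\ell_{i_1})}\cdots E_{i_n}^{(\ell_{i_n})}x^-1_\la\ \in\ c\,1_\la+\sum_{i,\ m>0}\Ut E_i^{(m)}1_\la .
\end{equation}
Apply $\pr$ to \eqref{eq:key} and act on $\eta_\la$. The left side gives zero, so $c=0$. Now apply $\tFr$ to \eqref{eq:key} and act on the highest weight vector $\eta_\la^\diamond$ of $M^\diamond(\la)$. We get
\[
E_{i_1}\cdots E_{i_n}\phi(x)^-\eta_\la^\diamond=\pm c\,\eta_\la^\diamond=0 .
\]
Proposition~\ref{prop:quasi} now shows that $\phi(x)=0$. \qed

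\subsection{Proof of Theorem~\ref{th:FrU}}
Let $\psi$ be the automorphism of $\fC^\diamond$ that multiplies each $\theta_i$ by $\kappa_i$. By Theorem~\ref{th:Fr} and (F3), there is a linear map $\Fr:\UC\to\UC^\diamond$ such that, for $x,y\in\fC$,
\[
\Fr(x^-y^+1_\la)=
\begin{cases}
\Fr(x)^-\,(\psi\,\Fr(y))^+1_\la,&\text{if }\la\in X^\diamond,\\
0,&\text{otherwise.}
\end{cases}
\]
The maps $\Fr\circ\pr$ and $\tFr$ agree on the spanning set \eqref{eq:span}, so they are equal. Since $\pr$ is a surjective homomorphism and $\tFr$ is a homomorphism, $\Fr$ is a homomorphism. \qed

\section{The splitting and the tensor product theorem}\label{sec:tensor}

In this section we prove the remaining two theorems.

\subsection{}
Let $\kf$ be the $R$-subalgebra of $\fR$ generated by the $\theta_j$ with $\ell_j\ge2$.

\begin{thm}\label{th:split}
There is a unique $R$-superalgebra homomorphism $\Fr':\fR^\diamond\to\fR$ such that $\Fr'(\theta_i^{(n)})=\theta_i^{(n\ell_i)}$ for all $i$ and $n$.
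\end{thm}

\begin{thm}[Lusztig-Steinberg tensor product theorem]\label{th:tensor}
Assume that $R$ is a $\Q$-algebra. Then the $R$-linear map
\[
\mathsf m:\fR^\diamond\otimes_R\kf\longrightarrow\fR,\qquad x\otimes y\mapsto\Fr'(x)y,
\]
is injective. It is bijective provided that
\begin{equation}\label{eq:ineq}
\ell_i\ge1-a_{ij}\quad\text{whenever $i\ne j$ and $\ell_j\ge2$.}
\end{equation}
\end{thm}

The ground ring in \cite[Theorem 4.5]{CSW} is $\Q(\varepsilon)\otimes_\Z\Z[\sqrt\pi]$, which is a $\Q$-algebra.

It suffices to prove both theorems for $R=\C$. For Theorem~\ref{th:split} this follows as in \S\ref{subsec:red}. For Theorem~\ref{th:tensor}, recall that $\Q\otimes\cO$ is a product of number fields. Every base change from it is flat, and so commutes with forming $\kf$ and the kernel and cokernel of $\mathsf m$. These last two vanish if they vanish after every base change to $\C$.

\subsection{}
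We need the higher Serre relations in the following form, for generic $q$.

\begin{lem}\label{lem:higher}
Let $i\ne j$, $n\ge1$ and $0\le k<m+na_{ij}$. Then in $\fA$ we have
\begin{equation}\label{eq:higher}
\sum_{r+s=m}\big(-\chi_{ij}^n\zeta_i^{-k}\big)^s\zeta_i^{\binom s2}\,\theta_i^{[r]}\theta_j^{(n)}\theta_i^{[s]}=0 .
\end{equation}
\end{lem}

\begin{proof}
Write $\zeta=\zeta_i$ and $\chi=\chi_{ij}$, and let $e(z)=\sum_r\theta_i^{[r]}z^r\in\ff[[z]]$. By \eqref{eq:prod} and the $q$-binomial theorem,
\begin{equation}\label{eq:exp}
e(\zeta z)=\big(1+(\zeta-1)\theta_iz\big)e(z),\qquad
e(z)^{-1}=\sum_s(-z)^s\zeta^{\binom s2}\theta_i^{[s]}.
\end{equation}
Let $T(z)=e(z)\theta_je(\chi z)^{-1}=\sum_tT_tz^t$. The Serre relation \eqref{eq:serre} says that $T_{1-a_{ij}}=0$. By \eqref{eq:exp},
\[
T(\zeta z)\big(1+(\zeta-1)\chi\theta_iz\big)=\big(1+(\zeta-1)\theta_iz\big)T(z).
\]
So $T_{t-1}=0$ implies $(\zeta^t-1)T_t=0$, and hence $T_t=0$. Thus $T(z)$ is a polynomial of degree at most $-a_{ij}$. Now
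\[
e(z)\,\theta_j^n\,e(\chi^n\zeta^{-k}z)^{-1}
=T(z)T(\chi z)\cdots T(\chi^{n-1}z)\cdot e(\chi^nz)e(\chi^n\zeta^{-k}z)^{-1},
\]
and by \eqref{eq:exp} the quotient of exponentials on the right is a product of $k$ linear polynomials. So this series is a polynomial of degree at most $k-na_{ij}<m$. Its coefficient of $z^m$ is $[1]_j\cdots[n]_j$ times the left side of \eqref{eq:higher}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:split}}
Let $i\ne j$. Specialize \eqref{eq:higher} to $\fC$, with
\[
n=\ell_j,\qquad m=\ell_i-\ell_ja_{ij}=\ell_i(1-a_{ij}^\diamond),
\]
and average over the admissible values $k=0,\dots,\ell_i-1$. Since $\zeta_i$ has order $\ell_i$, only the terms with $r=\ell_ia$ and $s=\ell_ib$ remain. For these,
\[
(-1)^s\zeta_i^{\binom s2}=\Big(\prod_{t=0}^{\ell_i-1}(-\zeta_i^t)\Big)^b=(-1)^b,\qquad
\chi_{ij}^{ns}=(\chi_{ij}^\diamond)^b .
\]
Moreover $\theta_i^{[\ell_ia]}=(\theta_i^{[\ell_i]})^a/a!$, by \eqref{eq:prod} and Lemma~\ref{lem:lucas}. As $\theta_i^{[\ell_i]}$ is a nonzero multiple of $\theta_i^{(\ell_i)}$, we obtain
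\[
\sum_{a+b=1-a_{ij}^\diamond}(-\chi_{ij}^\diamond)^b\,\frac{(\theta_i^{(\ell_i)})^a}{a!}\,\theta_j^{(\ell_j)}\,\frac{(\theta_i^{(\ell_i)})^b}{b!}=0 .
\]
By Proposition~\ref{prop:quasi}, there is a homomorphism $\Fr':\fC^\diamond\to\fC$ with $\Fr'(\theta_i)=\theta_i^{(\ell_i)}$.

Finally, \eqref{eq:prod} and Lemma~\ref{lem:lucas} give $\theta_i^{(n\ell_i)}\theta_i^{(\ell_i)}=[n+1]_i^\diamond\,\theta_i^{((n+1)\ell_i)}$, and $[n+1]_i^\diamond\ne0$. So $\Fr'(\theta_i^{(n)})=\theta_i^{(n\ell_i)}$ by induction on $n$. \qed

\subsection{Proof of Theorem~\ref{th:tensor}}
Let $\kf_{>0}$ be the part of $\kf$ of positive degree. It lies in the ideal $\ker\Fr$, and $\rr(y)\in1\otimes y+\kf_{>0}\otimes\kf$ for $y\in\kf$. For homogeneous $u\in\fC$, the element $\rr(u)-u\otimes1$ is a sum of tensors whose first factor has smaller degree than $u$. Since $\Fr\circ\Fr'=\mathrm{id}$, for homogeneous $x\in\fC^\diamond$ and $y\in\kf$ we get
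\[
(\Fr\otimes1)\,\rr\big(\Fr'(x)y\big)
=(\Fr\otimes1)\big(\rr(\Fr'(x))\,(1\otimes y)\big)
=x\otimes y+\sum x'\otimes y',
\]
where each $x'$ has smaller degree than $x$. Thus $(\Fr\otimes1)\circ\rr\circ\mathsf m$ is the inclusion $\fC^\diamond\otimes\kf\to\fC^\diamond\otimes\fC$ plus a map that lowers the degree of the first factor. It is therefore injective, and so is $\mathsf m$.

Now assume \eqref{eq:ineq}. We claim that
\begin{equation}\label{eq:normal}
y\,\theta_i^{(\ell_i)}\in\theta_i^{(\ell_i)}\kf+\kf\qquad(y\in\kf,\ i\in I).
\end{equation}
For fixed $i$, the $y\in\kf$ with this property form a subalgebra, so we may take $y=\theta_j$ with $\ell_j\ge2$. If $j=i$, the two factors commute. If $j\ne i$, then \eqref{eq:ineq} allows us to apply \eqref{eq:higher} with $n=1$, $k=0$, $m=\ell_i$. The two extreme terms are nonzero multiples of $\theta_i^{(\ell_i)}\theta_j$ and $\theta_j\theta_i^{(\ell_i)}$. The other terms lie in $\kf$, since $[t]_i\ne0$ for $0<t<\ell_i$. This proves \eqref{eq:normal}.

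So the image of $\mathsf m$, which contains $1$, is stable under right multiplication by $\kf$ and by the $\theta_i^{(\ell_i)}$. These elements generate $\fC$. Indeed, for $0\le a<\ell_i$, the element $\theta_i^{(\ell_ib+a)}$ is a multiple of $(\theta_i^{(\ell_i)})^b\theta_i^a$, because $[\ell_ib+t]_i\ne0$ for $0<t<\ell_i$. Hence $\mathsf m$ is surjective. \qed

\begin{rem}
Condition \eqref{eq:ineq} is necessary for surjectivity. Suppose that it fails for $(i,j)$. Then no Serre relation contributes to degree $\ell_ii+j$, so the $\theta_i^{(r)}\theta_j\theta_i^{(s)}$ with $r+s=\ell_i$ form a basis of $\fC$ in that degree. The image of $\mathsf m$ there is spanned by those with $s<\ell_i$.
\end{rem}

\begin{rem}
Bar-consistency served only to control powers of $\pi$. If we set $\pi=1$ and $p=0$ throughout, and take (F1)--(F4) from \cite{Lu94}, the same proofs apply to an arbitrary Cartan datum. They give \cite[Theorems 35.1.7--35.1.9]{Lu94} without the two hypotheses of \cite[35.1.2]{Lu94}, as Lusztig hoped; see \cite[35.5.2]{Lu94} and \cite[\S2]{McG10}.
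\end{rem}

\begin{thebibliography}{FTWY}

\bibitem[AV26]{AV26} I.~Angiono and C.~Vay, \emph{Super quantum groups of divided powers \`a la Lusztig}, arXiv:2611.26505.

\bibitem[CSW]{CSW} C.~Chung, T.~Sale and W.~Wang, \emph{Quantum supergroups VI. Roots of $1$}, arXiv:1812.05771.

\bibitem[Cl14]{Cl14} S.~Clark, \emph{Quantum supergroups IV. The modified form}, Math. Z. \textbf{278} (2014), 493--528; arXiv:1312.4855.

\bibitem[CFLW]{CFLW} S.~Clark, Z.~Fan, Y.~Li and W.~Wang, \emph{Quantum supergroups III. Twistors}, Comm. Math. Phys. \textbf{332} (2014), 415--436.

\bibitem[CHW1]{CHW1} S.~Clark, D.~Hill and W.~Wang, \emph{Quantum supergroups I. Foundations}, Transform. Groups \textbf{18} (2013), 1019--1053; arXiv:1301.1665.

\bibitem[CHW2]{CHW2} S.~Clark, D.~Hill and W.~Wang, \emph{Quantum supergroups II. Canonical basis}, Represent. Theory \textbf{18} (2014), 278--309.

\bibitem[Fi23]{Fi23} P.~Fiebig, \emph{Representations and binomial coefficients}, arXiv:2310.08090.

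\bibitem[FTWY]{FTWY} M.~Finkelberg, R.~Travkin, J.~Wan and R.~Yang, \emph{Degenerate Lusztig integral forms for basic classical Lie superalgebras}, arXiv:2612.11459.

\bibitem[Kac]{Kac} V.~Kac, \emph{Infinite dimensional Lie algebras}, third edition, Cambridge University Press, 1990.

\bibitem[Le16]{Le16} S.~Lentner, \emph{A Frobenius homomorphism for Lusztig's quantum groups for arbitrary roots of unity}, Commun. Contemp. Math. \textbf{18} (2016); arXiv:1406.0865.

\bibitem[Lu90]{Lu90} G.~Lusztig, \emph{Quantum groups at roots of $1$}, Geom. Dedicata \textbf{35} (1990), 89--113.

\bibitem[Lu94]{Lu94} G.~Lusztig, \emph{Introduction to quantum groups}, Progress in Mathematics \textbf{110}, Birkh\"auser, 1993; reprinted 1994.

\bibitem[McG10]{McG10} K.~McGerty, \emph{Hall algebras and quantum Frobenius}, Duke Math. J. \textbf{154} (2010), 181--206; arXiv:math/0601150.

\end{thebibliography}

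\end{document}
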